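\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Th\'eor\`eme}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Barenblatt asymptotics for a nonlocal porous medium equation\\ of negative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The explicit self-similar solutions of $\partial_tu=\nabla\cdot(u\nabla^{\alpha-1}u)$, found by Biler, Imbert and Karch for positive orders $\alpha$, persist for $-2<\alpha<0$. In that range the equation has no smoothing effect, and it has other, singular, self-similar solutions. We prove that for $-1\le\alpha<0$, in every dimension $d\ge2$, the Barenblatt profile attracts every solution whose initial density is bounded and has finite second moment. No symmetry or smallness is assumed. It follows that the aggregation equation with quadratic attraction and sub-Newtonian power-law repulsion converges globally to its ground state in this range.

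\medskip
\noindent{\bf R\'esum\'e. Asymptotique de Barenblatt pour une \'equation des milieux poreux non locale d'ordre n\'egatif.}
Pour $-1\le\alpha<0$ et $d\ge2$, le profil de Barenblatt attire toute solution issue d'une densit\'e born\'ee de moment d'ordre deux fini, bien qu'il existe d'autres profils auto-similaires.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Pour $\alpha<0$, l'\'equation $\partial_tu=\nabla\cdot(u\nabla^{\alpha-1}u)$ est une \'equation de transport sans effet r\'egularisant. Elle poss\`ede des solutions auto-similaires port\'ees par des sph\`eres, de sorte que la dissipation de l'\'energie ne suffit pas \`a d\'eterminer le comportement en temps long.

\begin{theoreme}[Asymptotique du probl\`eme de Cauchy]
Soient $d\ge2$, $-1\le\alpha<0$ et $u_0$ une densit\'e de probabilit\'e born\'ee, de moment d'ordre deux fini. En variables auto-similaires, la solution converge pour la distance de Wasserstein vers le profil $k(R^2-|y|^2)_+^{\alpha/2}$ de masse $1$.
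\end{theoreme}

Un bilan d'entropie fournit un profil limite qui ne charge aucune hypersurface lipschitzienne. Un argument de r\'earrangement l'identifie ensuite au profil de Barenblatt.

\section{Introduction}

We consider nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu-\nabla\cdot\left(u\nabla^{\alpha-1}u\right)=0,\qquad u(0,x)=u_0(x),\qquad x\in\R^d,\ t>0,
\end{equation}
where $\nabla^{\alpha-1}$ has the symbol $i\zeta|\zeta|^{\alpha-2}$. For $0<\alpha<2$, Biler, Imbert and Karch \cite{BIK1,BIK2} found that \eqref{eq} has self-similar solutions with the profile $k(R^2-|y|^2)_+^{\alpha/2}$. This profile is integrable for all $\alpha>-2$. The present note asks whether it still governs the large time behaviour when the order $\alpha$ is negative.

Throughout, $d\ge2$, the total mass is $1$, and
\[
\beta=-\alpha\in(0,2),\qquad q=d+\alpha\ge1,\qquad \kappa=d/\beta .
\]
For a measure $\mu$ we put
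\[
K(z)=\frac{z}{|z|^{q}},\qquad \vv_\mu=K*\mu,\qquad V_\mu=|\cdot|^{-q}*\mu,\qquad\text{so that}\quad \nabla\cdot\vv_\mu=\beta V_\mu .
\]
The field $-\nabla^{\alpha-1}u$ is a positive multiple of $\vv_u$. We absorb this constant in the time variable and read \eqref{eq} as $\partial_tu+\nabla\cdot(u\vv_u)=0$. The substitution
\begin{equation}\label{vars}
u(t,x)=r^{-d}\rho(\tau,y),\qquad r=(1+qt)^{1/q},\quad \tau=\log r,\quad y=x/r,
\end{equation}
turns it into
\begin{equation}\label{FP}
\partial_\tau\rho=\nabla\cdot\big(\rho\,(y-\vv_\rho)\big),\qquad \rho(0)=u_0 .
\end{equation}
Here $K=-\nabla W$, with $W(z)=|z|^{2-q}/(q-2)$ if $q\ne2$ and $W(z)=-\log|z|$ if $q=2$. Thus \eqref{FP} is the Wasserstein gradient flow of
\[
E(\rho)=\frac12\int|y|^2\dd\rho+\cW(\rho),\qquad \cW(\rho)=\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y).
\]
For centred data it is also the aggregation equation with the potential $\frac12|z|^2+W(z)$.

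Convergence to the Barenblatt profile was proved by Caffarelli and V\'azquez \cite{CV} for $0<\alpha<2$. See \cite{CHSV} for rates on the line and \cite{CGPS} for anisotropic kernels in the same range. The Newtonian case $\alpha=0$ is treated in \cite{BLL,SV}. On the line, displacement convexity also covers less singular kernels \cite{CFP}.

For $\alpha<0$ and $d\ge2$ the static problem is well understood. The profile is a steady state \cite{CH} and the unique minimizer of $E$, and its local minimality has been analysed in detail \cite{CS,FM}. The dynamical results we know of concern radial solutions and the stability of spherical shells \cite{BCLR1}. The difficulty is that \eqref{FP} has many singular steady states of finite energy, and that a solution is not prevented by any smoothing effect from concentrating near them. For related flows, obstructions to global energy--dissipation inequalities are collected in \cite{RSW}.

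We prove that for $-1\le\alpha<0$ every solution with a bounded initial density of finite second moment converges to the Barenblatt profile (Theorem~\ref{thm:main}). This includes the kernel $-|z|$ in $\R^2$ and the logarithmic kernel in $\R^3$. To our knowledge it is the first global convergence theorem for \eqref{FP} with $\alpha<0$, $d\ge2$ and no symmetry assumption.

The proof has three steps. First, the growth of volumes along the flow bounds the quantity
\[
\cD(\rho)=\iint|x-y|^{-q}\dd\rho(x)\dd\rho(y)
\]
on average in time. Second, a steady state with $\cD<\infty$ satisfies $V_\rho=\kappa$ almost everywhere. Third, a rearrangement inequality shows that such a steady state has minimal energy.

The link between $V_\rho$ and the dimension of the support goes back to Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR2}, who bounded $V_\rho$ for local minimizers. Here the bound comes from the evolution, and no minimality is assumed. The third step uses the Riesz rearrangement inequality to compare concentrations, in the spirit of \cite{FV}.

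We do not obtain a rate of convergence, and we do not treat the nonlinear pressures of \cite{BIK1}. For $-2<\alpha<-1$ our result is conditional (Proposition~\ref{prop:cond}).

\section{Self-similar solutions}

Let $\cP$ be the set of probability measures on $\R^d$ with finite second moment and $\cD<\infty$. By H\"older's inequality, a probability measure $\mu$ satisfies
\begin{equation}\label{holder}
|\vv_\mu|\le\int|\cdot-y|^{1-q}\dd\mu(y)\le V_\mu^{1-1/q}.
\end{equation}

\begin{definition}[Profiles]
A probability measure $\rho$ is a \emph{profile} if, for $\rho$-almost every $y$, the integral $\vv_\rho(y)$ converges absolutely and equals $y$.
\end{definition}

A profile is a steady state of \eqref{FP}, and its dilations by the factor $(qt)^{1/q}$ form a self-similar solution of \eqref{eq}. The \emph{Barenblatt profile} is
\begin{equation}\label{Phi}
\Phi(y)=k\,(R^2-|y|^2)_+^{\alpha/2},\qquad k=\kappa\,\pi^{-1-d/2}\,\Gamma(d/2)\sin(\pi\beta/2),
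\end{equation}
where $R$ is fixed by $\int\Phi=1$.

We use two classical facts on Riesz potentials of order $\beta\in(0,2)$, see \cite[Ch.~I, II]{L}. The first is M.~Riesz's formula $V_\Phi=\kappa$ in $B_R$, the counterpart for negative orders of the identity of Getoor used in \cite{BIK1}. The second is Frostman's maximum principle: if $V_\mu\le\kappa$ holds $\mu$-almost everywhere, then it holds everywhere.

In particular $V_\Phi\le\kappa$. Moreover $V_\Phi$ is radially nonincreasing, because $x\cdot(x-y)>0$ when $|y|<R<|x|$. The field $y-\vv_\Phi$ is radial and has divergence $d-\beta V_\Phi\ge0$. Hence it vanishes in $B_R$ and points outwards elsewhere, and $\Phi$ is a profile.

\begin{theorem}[Rigidity of self-similar solutions]\label{thm:rigid}
Let $\rho\in\cP$ be a profile.
\begin{itemize}
\item[(i)] If $-1\le\alpha<0$, then $\rho=\Phi$.
\item[(ii)] If $-2<\alpha<0$ and $V_\rho\le\kappa$ holds $\rho$-almost everywhere, then $\rho=\Phi$.
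\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sphere}
The uniform measure $\sigma$ on a centred sphere of suitable radius is a profile with $E(\Phi)<E(\sigma)<\infty$. One has $\cD(\sigma)<\infty$ exactly when $\alpha<-1$. So neither the hypothesis $\cD<\infty$ nor the restriction $\alpha\ge-1$ can be dropped from (i).

Since $\vv_\sigma$ is continuous, the dissipation
\[
I(\rho)=\int|y-\vv_\rho|^2\dd\rho
\]
tends to $0$ along mollifications of $\sigma$. Hence no inequality $E-E(\Phi)\le C\,I^\theta$ with $\theta>0$ holds, even for smooth densities.
\end{remark}

Theorem~\ref{thm:rigid} rests on three lemmas.

\begin{lemma}\label{lem:flat}
If $-1\le\alpha<0$ and $\rho\in\cP$ is a profile, then $V_\rho=\kappa$ holds $\rho$-almost everywhere.
\end{lemma}

\begin{lemma}\label{lem:iso}
If $\mu$ is a compactly supported probability measure and $V_\mu\le\kappa$ in $\R^d$, then $\cW(\mu)\le\cW(\Phi)$.
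\end{lemma}

The third lemma is a quantitative form of the known minimality of $\Phi$.

\begin{lemma}\label{lem:min}
There are $c,L>0$ such that every $\mu\in\cP$ satisfies
\[
E(\mu)-E(\Phi)\ge c\int|\zeta|^{-2-\beta}|\hat\mu-\hat\Phi|^2\dd\zeta+\frac14\int_{|y|>L}|y|^2\dd\mu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:flat} it suffices to prove (ii). The maximum principle gives $V_\rho\le\kappa$ everywhere. By \eqref{holder}, $|y|=|\vv_\rho(y)|\le\kappa^{1-1/q}$ for $\rho$-almost every $y$, so $\rho$ has compact support. Lemma~\ref{lem:iso} yields $\cW(\rho)\le\cW(\Phi)$.

Symmetrizing in $x$ and $y$, we get
\begin{equation}\label{virial}
\int|y|^2\dd\rho=\int y\cdot\vv_\rho\dd\rho=\frac12\iint|x-y|^{2-q}\dd\rho(x)\dd\rho(y).
\end{equation}
Thus $E(\rho)=\frac q2\cW(\rho)$ if $q\ne2$, and $E(\rho)=\cW(\rho)+\frac14$ if $q=2$. The same identities hold for $\Phi$. Therefore $E(\rho)\le E(\Phi)$, and Lemma~\ref{lem:min} gives $\rho=\Phi$.
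\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Put $\omega_r(z)=|z|^{-q}\min\{1,r/|z|\}$. For $z\neq0$, $z+h\ne0$ and $r=|h|$ we have
\begin{align}
|K(z+h)-K(z)|&\le C_0\,r\,\big(|z|^{-q}+|z+h|^{-q}\big),\label{K1}\\
|K(z+h)-K(z)-DK(z)h|&\le C_0\,r\,\big(\omega_r(z)+\omega_r(z+h)\big).\label{K2}
\end{align}
For $|z|\ge2r$ these follow from Taylor's formula. For $|z|<2r$ both $|z|$ and $|z+h|$ are at most $3r$, and each term on the left is estimated separately.

Since $\cD(\rho)<\infty$, we have $V_\rho(x)<\infty$ for $\rho$-almost every $x$. At such a point the symmetric matrix
\[
A(x)=\int DK(x-y)\dd\rho(y)
\]
is well defined, and ${\rm tr}\,A(x)=\beta V_\rho(x)$. Moreover $\varepsilon_r(x)=(\omega_r*\rho)(x)$ decreases to $0$ as $r\downarrow0$, by dominated convergence. We claim that $A={\rm Id}$ holds $\rho$-almost everywhere. Taking the trace then proves the lemma.

Suppose not, and let $H\ne0$ belong to the $\rho$-essential range of ${\rm Id}-A$. Choose $\eta>0$ with $(1+2C_0)\eta\le\frac12\|H\|$. There are $r_0>0$ and a Borel set $F$ of diameter at most $r_0$, with $\rho(F)>0$, on which
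\[
V_\rho<\infty,\qquad \vv_\rho(x)=x,\qquad \|{\rm Id}-A(x)-H\|\le\eta,\qquad \varepsilon_{r_0}(x)\le\eta .
\]
Let $x,x'\in F$ and $h=x'-x$. Integrating \eqref{K2} with $z=x-y$ against $\rho$, we find
\[
|h-A(x)h|=|\vv_\rho(x')-\vv_\rho(x)-A(x)h|\le2C_0\eta|h| .
\]
Hence $|Hh|\le\frac12\|H\||h|$. If $e$ is a unit eigenvector of $H$ with $|He|=\|H\|$, this gives $|e\cdot h|\le\frac12|h|$. So the orthogonal projection $P$ onto $e^\perp$ satisfies $|x'-x|\le2|Px'-Px|$ on $F$.

Cover $P(F)$ by $N^{d-1}$ disjoint cubes of side $3r_0/N$. Two points of $F$ that project into the same cube are at distance at most $C/N$. The Cauchy--Schwarz inequality therefore gives
\[
\rho(F)^2N^{1-d}\le(\rho\otimes\rho)\{|x-x'|\le C/N\}\le\Big(\frac CN\Big)^{q}\iint_{|x-x'|\le C/N}\frac{\dd\rho(x)\dd\rho(x')}{|x-x'|^{q}} .
\]
The right-hand side is $o(N^{-q})$ as $N\to\infty$, because $\cD(\rho)<\infty$. This is impossible, since $q\ge d-1$.
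\end{proof}

For the other two lemmas we need the Fourier form of the energies. The Fourier transform of $|z|^{-q}$ is a positive multiple of $|\zeta|^{-\beta}$. So $\cD(\mu)$ is a positive multiple of $\int|\zeta|^{-\beta}|\hat\mu|^2\dd\zeta$. Next, up to an additive constant,
\[
W(z)=\frac1{2\Gamma(q/2)}\int_0^\infty\big(e^{-\lambda|z|^2}-e^{-\lambda}\big)\lambda^{q/2-2}\dd\lambda ,
\]
as one checks by differentiation. Apply Parseval's identity to each Gaussian. For $\mu,\nu\in\cP$ this gives, with a constant $c_1>0$,
\begin{equation}\label{fourier}
\cW(\mu)-\cW(\nu)=c_1\int\frac{|\hat\mu|^2-|\hat\nu|^2}{|\zeta|^{2+\beta}}\dd\zeta,\qquad
\cW(\mu-\nu)=c_1\int\frac{|\hat\mu-\hat\nu|^2}{|\zeta|^{2+\beta}}\dd\zeta .
\end{equation}
Both integrals converge absolutely. Indeed the numerators are $O(|\zeta|^2)$ at the origin, $\beta<d$, and $\cD(\mu),\cD(\nu)<\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
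We may translate $\mu$ so that its centre of mass is $0$. Write $V=V_\mu$, and let $V^*$ be its symmetric decreasing rearrangement.

The measures $\mu$ and $\Phi$ have compact support, the same mass and the same centre. Hence $V-V_\Phi=O(|x|^{-q-2})$ at infinity, and $V-V_\Phi$ is integrable. Its Fourier transform is a multiple of $|\zeta|^{-\beta}(\hat\mu-\hat\Phi)=O(|\zeta|^{2-\beta})$. Therefore
\begin{equation}\label{zero}
V-V_\Phi\in L^1(\R^d),\qquad\int(V-V_\Phi)\dd x=0 .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{conc}
g(r):=\int_{B_r}(V^*-V_\Phi)\dd x\le0\qquad\text{for all }r>0 .
\end{equation}
This is clear for $r\le R$, since $V^*\le\kappa=V_\Phi$ in $B_R$.

Let $D_r$ be a set with $|D_r|=|B_r|$ and $\{V>V^*(r)\}\subset D_r\subset\{V\ge V^*(r)\}$. Then $\int_{D_r}V=\int_{B_r}V^*$. Since $V_\Phi$ is radially nonincreasing, $g(r)\le\int_{D_r}(V-V_\Phi)$. The sets $D_r$ exhaust $\R^d$ as $r\to\infty$, so $\limsup_{r\to\infty}g(r)\le0$ by \eqref{zero}. If \eqref{conc} fails, then $g$ attains a maximum $\delta>0$ at some $r>R$.

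Let $S_t=\exp(-t(-\Delta)^{\beta/2})$. Its kernel is a radially decreasing probability density, and its mass outside $B_r$ is at least $c\,t$ for small $t$, where $c=c(r)>0$ \cite{BG}. We have $V_\mu=c_2\int_0^\infty S_s\mu\dd s$ with $c_2>0$. Hence $V-S_tV=c_2\int_0^tS_s\mu\dd s$ is nonnegative and has integral $c_2t$. The Riesz rearrangement inequality \cite[Th.~3.7]{LL} now gives
\[
\int_{B_r}V^*=\int_{D_r}V\le\int_{D_r}S_tV+c_2t\le\int V^*\,S_t\one_{B_r}+c_2t .
\]
On the other hand $\int_{B_r}S_s\Phi\to1$ as $s\to0$, because $r>R$. Thus
\[
\int_{B_r}V_\Phi=\int V_\Phi\,S_t\one_{B_r}+c_2t+o(t).
\]
The function $S_t\one_{B_r}$ is integrable and radially decreasing. It is therefore a superposition of indicators of centred balls, with total weight $S_t\one_{B_r}(0)\le1-ct$. Subtracting the two relations, we obtain
\[
\delta\le\int(V^*-V_\Phi)\,S_t\one_{B_r}+o(t)\le\delta(1-ct)+o(t),
\]
which is false for small $t$. This proves \eqref{conc}.

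\emph{Step 2.} For $\ell>0$ put $f=(V-\ell)_+$ and $\bar f=(V_\Phi-\ell)_+$. Both are bounded and compactly supported. For each $r$ there is $r'\le r$ with $\int_{B_r}f^*=\int_{B_{r'}}(V^*-\ell)$. So \eqref{conc} implies $\int_{B_r}f^*\le\int_{B_r}\bar f$ for all $r$.

Let $G_t$ be the heat kernel. The functions $G_t*f^*$ and $G_t*\bar f$ are radially nonincreasing. Using the Riesz inequality again, we get
\[
\langle f,G_t*f\rangle\le\langle f^*,G_t*f^*\rangle\le\langle\bar f,G_t*f^*\rangle\le\langle\bar f,G_t*\bar f\rangle ,
\]
that is, $\langle f-\bar f,G_t*(f+\bar f)\rangle\le0$. Since $|f-\bar f|\le|V-V_\Phi|\in L^1$ and $f+\bar f\le2\kappa$, we may let $\ell\to0$. This yields $\langle V-V_\Phi,G_t*(V+V_\Phi)\rangle\le0$. By Parseval's identity,
\[
\int|\zeta|^{-2\beta}e^{-t|\zeta|^2}\big(|\hat\mu|^2-|\hat\Phi|^2\big)\dd\zeta\le0\qquad\text{for all }t>0 .
\]
Multiply by $t^{-\beta/2}$ and integrate over $t>0$, using
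\[
\int_0^\infty t^{-\beta/2}e^{-t|\zeta|^2}\dd t=\Gamma(1-\beta/2)|\zeta|^{\beta-2}.
\]
By \eqref{fourier} the result is $\cW(\mu)\le\cW(\Phi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
Let $\xi=\frac12|y|^2+W*\Phi$, so that $\nabla\xi=y-\vv_\Phi$. We saw that $\xi$ is radially nondecreasing and constant on $B_R$. Since $\vv_\Phi$ is bounded by \eqref{holder}, there is $L$ such that $\xi(y)-\xi(0)\ge\frac14|y|^2$ for $|y|>L$. Expanding the quadratic functional $\cW$ at $\Phi$ gives
\[
E(\mu)-E(\Phi)=\cW(\mu-\Phi)+\int\big(\xi-\xi(0)\big)\dd\mu ,
\]
and \eqref{fourier} finishes the proof.
\end{proof}

\section{The Cauchy problem and asymptotics}

From now on we assume
\begin{equation}\label{data}
0\le u_0\in L^1(\R^d)\cap L^\infty(\R^d),\qquad\int u_0\dd x=1,\qquad\int|x|^2u_0\dd x<\infty .
\end{equation}
Problem \eqref{eq} then has a unique global nonnegative weak solution that is locally bounded in time with values in $L^1\cap L^\infty$. This is standard, cf.\ \cite{BLR}, and we recall the argument.

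For such densities $V_u$ is bounded, so $\vv_u$ is bounded, of class $C^1$ and globally Lipschitz in $x$. A solution is therefore the image of $u_0$ under the flow $X$ of $\vv_u$. Since $\nabla\cdot\vv_u\ge0$, this flow does not increase the $L^\infty$ norm. If $u$ and $\tilde u$ are the images of $u_0$ under two such flows $X$ and $\tilde X$, then \eqref{K1} gives
\[
\|\vv_u-\vv_{\tilde u}\|_\infty\le C_0\|V_u+V_{\tilde u}\|_\infty\|X-\tilde X\|_\infty .
\]
Picard's iteration and Gronwall's lemma give existence and uniqueness on every time interval.

Let $\rho$ be the corresponding solution of \eqref{FP}. We write $d_2$ for the quadratic Wasserstein distance.

\begin{theorem}[Asymptotics of the Cauchy problem]\label{thm:main}
Let $d\ge2$ and $-1\le\alpha<0$, and let $u_0$ satisfy \eqref{data}. Then
\begin{equation}\label{conv}
d_2(\rho(\tau),\Phi)\to0\qquad\text{and}\qquad E(\rho(\tau))\downarrow E(\Phi)\qquad\text{as }\tau\to\infty .
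\end{equation}
The convergence is uniform on every set of initial data on which $E(u_0)$ and $\int u_0\log u_0$ are bounded above. Moreover,
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\|\rho(\tau)-\Phi\|_{\dot H^{\alpha/2}}^2\dd\tau=0 .
\end{equation}
\end{theorem}

In the original variables, let $U(t,x)=(qt)^{-d/q}\Phi\big(x/(qt)^{1/q}\big)$ be the Barenblatt solution. Its support has radius $R(qt)^{1/q}$, and the theorem says that
\[
d_2\big(u(t),U(t)\big)=o\big(t^{1/(d+\alpha)}\big)\qquad\text{as }t\to\infty .
\]
The assumption that $u_0$ is a density is essential, by Remark~\ref{rem:sphere}.

\begin{corollary}[Aggregation equation]\label{cor}
Let $d\ge2$, $2-d<b\le3-d$ and
\[
\mathcal K(z)=\frac{|z|^2}2-\frac{|z|^b}b,
\]
where $|z|^0/0$ stands for $\log|z|$. For each $u_0$ satisfying \eqref{data}, the solution of $\partial_\tau\rho=\nabla\cdot(\rho\nabla\mathcal K*\rho)$ with $\rho(0)=u_0$ converges in $d_2$ to $\Phi(\cdot-x_0)$. Here $\alpha=2-d-b$ and $x_0=\int xu_0\dd x$.
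\end{corollary}

Indeed, mass and centre of mass are conserved. After a translation by $x_0$ we have $\nabla\mathcal K*\rho=y-\vv_\rho$, and the equation is \eqref{FP}.

The proof of Theorem~\ref{thm:main} uses two lemmas. Both hold for all $\alpha$ allowed in the Introduction. Let $Y_\tau(a)$ be the trajectories of \eqref{FP}, defined by $\partial_\tau Y=\vv_\rho(Y)-Y$ and $Y_0(a)=a$.

\begin{lemma}[Energy and entropy]\label{lem:balance}
The energy is nonincreasing. There is a constant $C$, depending only on $d$, $\alpha$ and upper bounds for $E(u_0)$ and $\int u_0\log u_0$, such that for all $T>0$
\begin{equation}\label{apriori}
\int|y|^2\rho(T)\dd y\le C,\qquad\int_0^\infty I(\rho(\tau))\dd\tau\le C,\qquad\int_0^T\cD(\rho(\tau))\dd\tau\le\kappa T+C .
\end{equation}
Moreover, for every Borel set $A\subset\R^d$,
\begin{equation}\label{local}
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_AV_{\rho(\tau)}(Y_\tau(a))\,u_0(a)\dd a\dd\tau\le\kappa\int_Au_0\dd a .
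\end{equation}
\end{lemma}

\begin{proof}
We have
\[
E(\rho(\tau))=\frac12\int|Y_\tau|^2u_0\dd a+\frac12\iint W\big(Y_\tau(a)-Y_\tau(a')\big)u_0(a)u_0(a')\dd a\dd a' .
\]
The velocity is Lipschitz, so the $\tau$-derivative of the last integrand is at most a constant times $|Y_\tau(a)-Y_\tau(a')|^{2-q}u_0(a)u_0(a')$. This is integrable, locally uniformly in $\tau$. We may therefore differentiate, and we find $\frac{\rm d}{{\rm d}\tau}E=-I$. Together with Lemma~\ref{lem:min}, this gives the first two bounds in \eqref{apriori}.

The velocity has divergence $\beta V_\rho-d$. By Liouville's formula,
\[
\log\rho(T,Y_T(a))=\log u_0(a)+\int_0^T\big(d-\beta V_{\rho(\tau)}(Y_\tau(a))\big)\dd\tau
\]
wherever $u_0(a)>0$. Integrate against $u_0$ over $A$. The function $u_0\log u_0$ is integrable by \eqref{data}, and we get
\[
\beta\int_0^T\!\!\int_AV_{\rho(\tau)}(Y_\tau)\,u_0\dd a\dd\tau
=Td\int_Au_0+\int_Au_0\log u_0-\int_{Y_T(A)}\rho(T)\log\rho(T).
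\]
The elementary inequality $-z\log z\le z|y|^2+e^{-|y|^2}$, valid for $z\ge0$, bounds the last term above by $\int|y|^2\rho(T)\dd y+\pi^{d/2}$. This proves \eqref{local}. The choice $A=\R^d$ gives the third bound in \eqref{apriori}.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\rho_n$ be bounded probability densities such that
\[
\sup_n\Big(\int|y|^2\rho_n\dd y+\cD(\rho_n)\Big)<\infty,\qquad I(\rho_n)\to0 .
\]
Then a subsequence converges weakly to a profile $\rho_\infty\in\cP$, and $E(\rho_n)\to E(\rho_\infty)$ along this subsequence.
\end{lemma}

\begin{proof}
The sequence is tight, so a subsequence has a weak limit $\rho_\infty$. By lower semicontinuity, $\rho_\infty\in\cP$.

Let $f(x,y)$ be continuous off the diagonal, with $|f|\le C(|x-y|^{1-q}+|x-y|)$. The regions $|x-y|<\varepsilon$ and $|x-y|>1/\varepsilon$ contribute $O(\varepsilon)$ to $\iint|f|\dd\rho_n\dd\rho_n$, uniformly in $n$. This follows from the bounds on $\cD$ and on the second moments, and it also holds for $\rho_\infty$. Hence
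\begin{equation}\label{pass}
\iint f\dd\rho_n\dd\rho_n\to\iint f\dd\rho_\infty\dd\rho_\infty .
\end{equation}
For $\phi\in C_c^\infty(\R^d;\R^d)$ we have
\[
\int\phi\cdot y\dd\rho_n-\frac12\iint\big(\phi(x)-\phi(y)\big)\cdot K(x-y)\dd\rho_n\dd\rho_n=\int\phi\cdot(y-\vv_{\rho_n})\dd\rho_n .
\]
The right-hand side is at most $\|\phi\|_\infty I(\rho_n)^{1/2}$ in absolute value. By \eqref{pass} and \eqref{holder}, we conclude that $\int\phi\cdot(y-\vv_{\rho_\infty})\dd\rho_\infty=0$ for all $\phi$. So $\rho_\infty$ is a profile.

Next, \eqref{pass} with $f=W(x-y)$ gives $\cW(\rho_n)\to\cW(\rho_\infty)$. Finally,
\[
\int|y|^2\dd\rho_n-\frac12\iint|x-y|^{2-q}\dd\rho_n\dd\rho_n=\int y\cdot(y-\vv_{\rho_n})\dd\rho_n\to0 .
\]
By \eqref{pass}, the second moments of $\rho_n$ tend to $\frac12\iint|x-y|^{2-q}\dd\rho_\infty\dd\rho_\infty$. This equals $\int|y|^2\dd\rho_\infty$ by \eqref{virial}. The symmetrization in \eqref{virial} is legitimate for $\rho_\infty$: by \eqref{holder} and $\vv_{\rho_\infty}(y)=y$, both $|y|$ and $\int|y-x|^{1-q}\dd\rho_\infty(x)$ are at most $V_{\rho_\infty}(y)^{1-1/q}$, and one can argue as follows. Apply the identity above for $\rho_\infty$ to $\phi(y)=y\chi(y/N)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These fields are uniformly Lipschitz, so dominated convergence as $N\to\infty$ gives the equality of the outer terms of \eqref{virial}. Thus $E(\rho_n)\to E(\rho_\infty)$.
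\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To include the uniformity, let $\rho^{(n)}$ be solutions whose initial energies and entropies are bounded above, and let $T_n\to\infty$. By \eqref{apriori},
\[
\frac1{T_n}\int_0^{T_n}\Big(\cD(\rho^{(n)}(\tau))+T_n\,I(\rho^{(n)}(\tau))\Big)\dd\tau\le C .
\]
So there are times $\tau_n\le T_n$ at which $\rho_n=\rho^{(n)}(\tau_n)$ satisfies
\begin{equation}\label{good}
\cD(\rho_n)\le C,\qquad I(\rho_n)\le C/T_n .
\end{equation}
By Lemma~\ref{lem:compact}, every subsequence of $(\rho_n)$ has a further subsequence that converges, together with its energy, to a profile in $\cP$. By Theorem~\ref{thm:rigid}(i), this profile is $\Phi$. Hence $E(\rho_n)\to E(\Phi)$. Since the energy is nonincreasing,
\[
E(\Phi)\le E(\rho^{(n)}(T_n))\le E(\rho_n)\to E(\Phi).
\]
Now apply Lemma~\ref{lem:min} to $\rho^{(n)}(T_n)$. Its first term shows that $\Phi$ is the only weak limit point of this tight sequence. Its second term shows that the second moments converge. Thus $d_2(\rho^{(n)}(T_n),\Phi)\to0$, which proves \eqref{conv} and its uniformity.

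Finally, $\|\rho-\Phi\|_{\dot H^{\alpha/2}}^2$ is a constant multiple of
\[
\cD(\rho)-2\int V_\Phi\,\rho\dd y+\kappa ,
\]
because $\cD(\Phi)=\kappa$. The potential $V_\Phi$ is lower semicontinuous, so \eqref{conv} gives $\liminf_{\tau\to\infty}\int V_\Phi\,\rho(\tau)\dd y\ge\kappa$. Together with the third bound in \eqref{apriori}, this yields \eqref{mean}.
\end{proof}

For $\alpha<-1$, profiles in $\cP$ may charge hypersurfaces, and the argument above breaks down. The following statement shows that the particles still cannot settle on any singular profile.

\begin{proposition}\label{prop:cond}
Let $d\ge3$ and $-2<\alpha<-1$, and let $u_0$ satisfy \eqref{data}. Suppose that $Y_\infty(a)=\lim_{\tau\to\infty}Y_\tau(a)$ exists in $\R^d$ for $u_0$-almost every $a$. Then \eqref{conv} holds.
\end{proposition}

\begin{proof}
The measures $\rho(\tau)$ converge weakly to the image $\rho_\infty$ of $u_0$ under $Y_\infty$. By \eqref{apriori}, there are times $\tau_n\in[n,2n]$ at which $\cD(\rho(\tau_n))\le C$ and $I(\rho(\tau_n))\le C/n$. Lemma~\ref{lem:compact} then shows that $\rho_\infty\in\cP$ is a profile and that $E(\rho(\tau))\downarrow E(\rho_\infty)$.

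For every Borel set $A$, Fatou's lemma and \eqref{local} give
\[
\int_AV_{\rho_\infty}(Y_\infty(a))\,u_0(a)\dd a
\le\liminf_{\tau\to\infty}\int_A\int\frac{u_0(a)u_0(a')}{|Y_\tau(a)-Y_\tau(a')|^{q}}\dd a'\dd a
\le\kappa\int_Au_0\dd a .
\]
Hence $V_{\rho_\infty}\le\kappa$ holds $\rho_\infty$-almost everywhere, and Theorem~\ref{thm:rigid}(ii) gives $\rho_\infty=\Phi$. Convergence in $d_2$ follows from Lemma~\ref{lem:min}, as before.
\end{proof}

\begin{remark}
The hypothesis of Proposition~\ref{prop:cond} holds if $\int_0^\infty I(\rho(\tau))^{1/2}\dd\tau<\infty$, because almost every trajectory then has finite length. We do not know whether it can be removed.
\end{remark}

\end{document}
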